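\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Irrational dilations can generate Schwartz wavelet bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C40, 42C15, 94A20}
\keywords{wavelet, orthonormal basis, sampling, affine, lattice, irrational dilation, Schwartz class, multiresolution}

\begin{abstract}
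We determine all real expansive $2\times2$ matrices that admit an orthonormal wavelet basis generated by finitely many Schwartz functions. In contrast with dimension one, such a dilation need not be rational, and need not have a rational power. Irrational examples exist in every dimension $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

An affine system with dilation matrix $M$ samples a signal, at scale $j$, on the lattice $M^{-j}\bz^d$. If we are willing to oversample, the arithmetic of $M$ is irrelevant: every expansive matrix has tight frames with smooth, band-limited generators. An orthonormal basis is the opposite extreme, the analogue of sampling at the Nyquist rate. There the arithmetic matters.

For integer $M$, Dutkay and Jorgensen \cite{DJ07} connected the two extremes. They showed that the redundancy created by admissible oversampling of an orthonormal wavelet disappears in a larger Hilbert space. Their argument, like multiresolution theory, depends on the sampling lattices being commensurable, and their closing remark points to sampling sets that are not lattices. Such sets appear as soon as $M$ has an irrational entry, since the sample points at two consecutive scales then lie in no common lattice. Oversampling theorems are known in this generality \cite{BL12}. We address the question at the other extreme: for which real $M$ can one sample with no redundancy and with generators that are well localized in both space and frequency?

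On the line, Daubechies \cite{Dau92} asked whether an irrational dilation is possible, and the answer is no \cite{CS00,Bo03}. We show that in higher dimensions the answer is yes. In the plane we find exactly which dilations occur for Schwartz generators. The new bases do not come from a multiresolution analysis.

Our approach is operator theoretic. We work with the projections onto the wavelet spaces, viewed as matrices indexed by frequencies. The projection at scale $j$ can couple two frequencies only if their difference lies in the dual lattice at that scale. Two scales can therefore overlap smoothly if their dual lattices share a single direction. Four pairwise incommensurable scales can also overlap, provided their dual lattices are parallel to the faces of a tetrahedron over $\bq$. We prove that these two mechanisms account for all the admissible dilations in the plane.

\section{A basis of functions on $\br^d$}

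Let $M$ be a real $d\times d$ matrix that is \emph{expansive}, meaning that all its eigenvalues have modulus greater than one. Put
\[
B=M^T,\qquad \Delta=|\det M|,\qquad Df(x)=\Delta^{1/2}f(Mx),\qquad T_kf(x)=f(x-k).
\]
A finite set $\Psi\subset L^2(\br^d)$ is an \emph{orthonormal wavelet} for $M$ if
\[
X(\Psi)=\{D^jT_k\psi \mid j\in\bz,\ k\in\bz^d,\ \psi\in\Psi\}
\]
is an orthonormal basis. Any other translation lattice reduces to $\bz^d$ by a linear change of variables. We call $\Psi$ a \emph{Schwartz wavelet} if its elements are Schwartz functions. We call it a \emph{Meyer wavelet} if their Fourier transforms $\hat\psi(x)=\int\psi(t)e^{-2\pi it\cdot x}dt$ lie in $C_c^\infty(\br^d\setminus\{0\})$.

Every expansive $M$ has an orthonormal wavelet whose Fourier transform is an indicator function \cite{DLS97}, but such a wavelet is not even integrable. Bownik and Speegle \cite{BS02a} characterized the dilations that admit wavelets not of this minimally supported kind. Meyer wavelets were constructed for rational dilations of the line by Auscher \cite{Au92}, for integer matrices in the plane by Bownik and Speegle \cite{BS02b}, and for all rational expansive matrices by Bownik \cite{Bo25}. The last paper also proves that a well-localized wavelet \emph{coming from a multiresolution analysis} requires a rational matrix. For integer dilations, good localization forces a multiresolution analysis \cite{Au95}, so one might expect rationality to be necessary in general. The problem of finding the expansive dilations that admit well-localized wavelets, with any finite number of generators, is posed in \cite[Section 3]{BR20}. We know of no earlier irrational example.

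The answer is expressed through the rational spans of the dual lattices,
\[
U_j=B^j\bq^d\quad(j\in\bz),\qquad J=\{j\geq1\mid U_0\cap U_j\neq\{0\}\}.
\]
We regard $\br^d$ as an infinite dimensional vector space over $\bq$, and the $U_j$ as $d$-dimensional subspaces. Note that $U_n=U_0$ if and only if $M^n$ is rational. We set $\gcd\emptyset=0$.

\begin{definition}\label{deftet}
Let $d=2$. A \emph{tetrahedron} for $M$ consists of integers $j_0,\dots,j_3$ and points $p_0,\dots,p_3\in\br^2$, affinely independent over $\bq$, such that for each $a$ the differences of the three points other than $p_a$ lie in $U_{j_a}$. Its \emph{index} is the rational number
\[
\sum_{a=0}^3(-1)^a\Delta^{-j_a}A_a,\qquad A_a=\det(p_l-p_k,\,p_m-p_k),
\]
where $k<l<m$ are the indices other than $a$.
\end{definition}

\section{Statement of the results}

\begin{theorem}\label{th1}
For a real expansive $2\times2$ matrix $M$ the following are equivalent.
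\begin{enumerate}
\item[(i)] $M$ admits a Schwartz wavelet.
\item[(ii)] $M$ admits a Meyer wavelet.
\item[(iii)] $\gcd J=1$, and either $M^n$ is rational for some $n\geq1$, or $M$ has a tetrahedron of nonzero index.
\end{enumerate}
\end{theorem}

The first alternative in (iii) is sufficient in all dimensions.

\begin{theorem}\label{th2}
Let $M$ be a real expansive $d\times d$ matrix. If $\gcd J=1$ and $M^n$ is rational for some $n\geq 1$, then $M$ admits a Meyer wavelet.
\end{theorem}

\begin{example}\label{ex}
(a) For every $d\geq2$, the matrix $\operatorname{diag}(\sqrt2,2,\dots,2)$ admits a Meyer wavelet.

(b) Let $\lambda_1,\lambda_2$ be two roots of an irreducible rational cubic. Suppose they are both real or are complex conjugate, and have modulus greater than one. Then
\begin{equation}\label{eqcomp}
M=\begin{pmatrix}0&1\\-\lambda_1\lambda_2&\lambda_1+\lambda_2\end{pmatrix}
\end{equation}
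admits a Meyer wavelet. Thus multiplication by any nonreal cubic number of modulus greater than one is admissible for a suitable lattice in $\mathbb C$. For the complex roots of $t^3+t^2+t-1$, the determinant is the tribonacci constant $1.839\ldots$, and no power of $M$ is rational.

(c) The matrix \eqref{eqcomp} with $\lambda_1=2$ and $\lambda_2=(1+\sqrt5)/2$ admits a Meyer wavelet. With $\lambda_1=2$ and $\lambda_2=(3+\sqrt5)/2$ it admits no Schwartz wavelet.
\end{example}

Part (a) is immediate from Theorem \ref{th2}. Parts (b) and (c) are verified after Corollary \ref{cor3}. From now on we use a Euclidean norm for which $|Bx|\geq\kappa|x|$ with $\kappa>1$.

\section{Proof of Theorem \ref{th2}}

We work in the frequency domain. A kernel $P(x,y)$ acts by $Pf(x)=\sum_yP(x,y)f(y)$, and kernels are multiplied as matrices.

\begin{definition}
A \emph{smooth resolution} is a sequence $(P_j)_{j\in\bz}$ of kernels of orthogonal projections on $L^2(\br^d)$ such that
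\[
\sum_jP_j=\Id,\qquad P_{j+1}(Bx,By)=P_j(x,y),
\]
and such that the functions $x\mapsto P_0(x,x+\gamma)$ belong to $C_c^\infty(\br^d\setminus\{0\})$ and vanish for $\gamma$ outside a finite subset of $\bq^d$.
\end{definition}

We call the integers $j$ \emph{colors}. A region \emph{has color $j$} if $P_j$ is the identity there.

Choose $q\in\mathbb N$ so that $\Lambda=q^{-1}\bz^d$ contains the finite set in the definition. The ranges of $P_0$ on the spaces $\ell^2(x+\Lambda)$ form a smooth vector bundle $\mathcal V_q$ over $\br^d/\Lambda$, of rank $q^d\int P_0(x,x)\,dx$.

\begin{lemma}\label{lembundle}
Suppose there is a smooth resolution for which the Chern characters of the bundles $\mathcal V_q$ vanish in positive degrees. Then $M$ admits a Meyer wavelet.
\end{lemma}

\begin{proof}
The $K$-theory of a torus is torsion free, so $\mathcal V_q$ is stably trivial. A stably trivial complex bundle of rank at least $d/2$ over a $d$-dimensional complex is trivial \cite{Hu94}. So for large $q$ there is a smooth orthonormal frame. It consists of functions $g_1,\dots,g_L\in C_c^\infty(\br^d\setminus\{0\})$, and the functions $q^{d/2}e^{-2\pi iqk\cdot x}g_l(x)$, with $k\in\bz^d$ and $l\le L$, form an orthonormal basis for the range of $P_0$. Scalar dilations commute with $B$, so $\hat\psi_l(x)=g_l(x/q)$ defines a Meyer wavelet.
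\end{proof}

Now let $U_n=U_0$ and $\gcd J=1$. Choose integers $0=k_0,k_1,\dots,k_m=1$ with $|k_i-k_{i-1}|\in J$, and radii $1<r_1<\dots<r_m<\kappa$. Give the color $0$ to $\{|x|<r_1,\ |Bx|>r_m\}$, and the color $k_i$ to $\{r_i<|x|<r_{i+1}\}$ for $1\leq i<m$. Extend the coloring so that $B$ raises colors by one. Up to dilation, the only discontinuities are the spheres $|x|=r_i$, with color $k_{i-1}$ inside and $k_i$ outside.

Choose a lattice $\Lambda_i\subset U_{k_{i-1}}$ and a real function $\varphi_i\in C_c^\infty(\br^d)$ such that $\varphi_i=1$ on $|x|\leq\kappa$ and $\sum_{\gamma\in\Lambda_i}\varphi_i(x+\gamma)^2=1$. Fix distinct numbers $s_i\in(1,r_1)$. Take large integers $l_i\equiv k_{i-1}\pmod n$, and vectors $\alpha_i\in U_{k_{i-1}}\cap U_{k_i}$ with $|B^{-l_i}\alpha_i|$ close to $s_i$. Let $Z_i$ be the translate by $\alpha_i$ of a fixed open ball containing $\operatorname{supp}\varphi_i$. The sets $B^{-l_i}Z_i$ are small and disjoint, and they lie in $1<|x|<r_1$. In particular $Z_i$ has color $l_i$. We make two changes, and repeat them on all dilates.

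First let $R_i(x,y)=\varphi_i(x-\alpha_i)\varphi_i(y-\alpha_i)\one_{\Lambda_i}(x-y)$, which is a projection. On $Z_i$ put $P_{k_{i-1}}=R_i$ and $P_{l_i}=\Id-R_i$. This is allowed because $U_{l_i}=U_{k_{i-1}}$. The ball $|x-\alpha_i|<\kappa$ now has color $k_{i-1}$.

Second, for a small $\varepsilon>0$, give the ball $|x-\alpha_i|<r_i-\varepsilon$ the color $k_i$. On each pair $(x,x+\alpha_i)$ with $||x|-r_i|\leq\varepsilon$, let $P_{k_{i-1}}$ project onto $(\cos\theta,\sin\theta)$ and let $P_{k_i}$ project onto $(-\sin\theta,\cos\theta)$. Here $\theta=\theta(|x|)$ is smooth, equals $0$ near $r_i-\varepsilon$, and equals $\pi/2$ near $r_i+\varepsilon$. This is the rotation used in Meyer's wavelet, and it removes the discontinuities.

We have obtained a smooth resolution. Locally, $P_0$ is a direct sum of constant blocks and blocks $vv^T$ or $\Id-vv^T$, where $v$ is a smooth real unit vector. For each such block $P$, the Chern forms $\operatorname{tr}P(dP)^{2s}$ with $s\geq1$ vanish. Lemma \ref{lembundle} completes the proof. \qed

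\section{Proof of Theorem \ref{th1}: sufficiency}

We prove that (iii) implies (ii). By Theorem \ref{th2} we may assume that the planes $U_j$ are distinct and that there is a tetrahedron of nonzero index. After relabeling and applying a power of $B$, we have $0=j_0<j_1<j_2<j_3$. Put $g=\gcd(j_1,j_2,j_3)$.

Fix a finite set $I\subset J$ that has greatest common divisor $1$ and contains all $j_b-j_a$ with $a<b$. Call two colors \emph{neighbors} if they differ by an element of $I$. This relation makes every half-line $\{j\geq j_*\}$ a connected graph. For $k\in I$, let $\alpha_k$ span $U_0\cap U_k$, and put
\[
\|f\|_k=\sup\Big\{\Big|\int_\ell f\,\Big| : \ell\text{ is a line parallel to }\alpha_k\Big\},\qquad \beta f(x)=f(Bx).
\]
A direction is \emph{generic} if it is parallel to none of the vectors $B^j\alpha_k$. Let $\mathcal G$ be the group generated by $B$ and $-\Id$.

A \emph{pattern} is a locally finite partition of $\br^2\setminus\{0\}$ into polygonal sets $W_j=B^jW_0=-W_j$, such that all edges are generic and the colors on the two sides of each edge are neighbors. We shall draw a pattern, balance its edges along lines, and then smooth it.

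\subsection{The first pattern}
Take a symmetric convex polygon $S$ with generic sides such that $\overline S\subset\operatorname{int}BS$. Give $B^jS\setminus B^{j-1}S$ the color $j$. Replace each boundary by several concentric polygons, following a walk from $j$ to $j+1$ through neighbors. This is a pattern. Choose a small disc $Z$ of color $0$ whose $\mathcal G$-images have disjoint closures.

Scale the tetrahedron by a small rational number and translate it, so that the points $p_i$ and their reflections $p_i'=2o-p_i$ lie in two disjoint discs inside $Z$. Choose the center $o$ so that all the vectors $p_l-p_m'$ are generic.

Fix three generic rays from the origin, and number the sectors between them $1,2,3$. Let $\oplus$ denote bitwise addition on $\{0,1,2,3\}$. For small $z$ in sector $m$, give $p_i+z$ the color $j_{i\oplus m}$. The cyclic orders at the four points are $(123)$, $(032)$, $(301)$, $(210)$. These are the orders in which the faces of an oriented tetrahedron surround its vertices, face $a$ being opposite to vertex $a$. Hence the four germs extend, inside the first disc, to a planar drawing of the complete graph on $p_0,\dots,p_3$ by generic polygonal arcs. Its faces have colors $j_0,\dots,j_3$, the outer one having color $j_0=0$. Reflect this drawing in $o$, and transport both drawings by $\mathcal G$. We call each resulting quadruple of triple points a \emph{junction}.

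With face $a$ on its left, the arc between faces $a$ and $b$ runs from $p_l$ to $p_m$, where the permutation $(a,b,l,m)$ has a fixed sign $s$. Either sign can be arranged, by numbering the sectors clockwise or counterclockwise. The reflected arc runs from $p_l'$ to $p_m'$. These two arcs together have the same boundary as the sum of segments
\begin{equation}\label{eqconn}
[p_l',p_m]+[p_l,p_m'].
\end{equation}
Translation by $p_l-p_m\in U_{j_a}\cap U_{j_b}$ carries the first segment to the reverse of the second.

The sum of \eqref{eqconn} over $b\neq a$ is a closed hexagon. Let $h_a$ be its winding number function. Interchanging $a$ and $b$ reverses \eqref{eqconn}, so $\sum_ah_a=0$. The shoelace formula with origin $o$ gives $\int h_a=-s(-1)^aA_a$. Put $H_a(x)=h_a(x)+h_a(-x)$ and
\[
h=\sum_{a=0}^3\beta^{j_a}H_a=-\sum_{a=1}^3(1-\beta^{j_a})H_a .
\]
Then $\int h$ is $-2s$ times the index. We choose $s$ so that
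\begin{equation}\label{eqmass}
\int h>0.
\end{equation}

Let $c_{jk}$ be the part of the boundary of $W_j$ along $W_k$, oriented with $W_j$ on the left. Let $e_{jk}$ be the sum of the $\mathcal G$-images of the chains \eqref{eqconn} belonging to the colors $j,k$, each oriented to have the same boundary as its two arcs. Then $c_{jk}-e_{jk}$ is a cycle. Denote its winding number function by $F_{jk}$, and write $F_k=F_{0k}$. These functions are even, $F_{kj}=-F_{jk}$, and $F_{j,j+k}=\beta^{-j}F_k$. Summing over the neighbors of $0$ gives
\begin{equation}\label{eqdiv}
\one_{W_0}=h+\sum_{k\in I}(1-\beta^k)F_k .
\end{equation}
Near the origin $F_k$ equals a constant $m_k$. Summing \eqref{eqdiv} along an orbit of $B$ gives $\sum_kkm_k=1$.

\subsection{Balancing the pattern}
To smooth the edges we shall need $\|F_k\|_k$ to be small. We first achieve this with a nonnegative function in place of $\one_{W_0}$.

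\begin{lemma}\label{lemlin}
There are an open disc $\Omega$ about $0$, containing $W_0$ and the supports of the $F_k$, and an even function $0\leq w\in C_c^\infty(\br^2\setminus\{0\})$, with the following properties. The functions $w$ and $\beta^{-k}w$, $k\in I$, are positive on $\partial\Omega$. For every $\varepsilon>0$ we can write
\[
w=h+\sum_{k\in I}(1-\beta^k)f_k,\qquad\|f_k\|_k<\varepsilon .
\]
Here $f_k$ is even, equals $m_k$ near $0$, is supported in $D_k=(\Omega+\br\alpha_k)\cap B\Omega$, and is the sum of a smooth function and a step function with generic edges.
\end{lemma}

\begin{proof}
For $v$ with compact support in $\br^2\setminus\{0\}$, put $\sigma(v)=\sum_{n\in\bz}\beta^{gn}v$. Let $\rho_0\in C_c^\infty$ be even and equal to $1$ near $0$, and let $\rho=g^{-1}\sum_{i=0}^{g-1}\beta^i\rho_0$. Then $\sigma((1-\beta^k)\rho)=k/g$. Take an even bump function $\eta$ of integral $1$, supported in $1\leq|t|\leq2$, and put
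\[
\rho_k(x)=\int\rho(x-Rt\alpha_k)\eta(t)\,dt,\quad f_k^1=m_k(\rho-\rho_k),\quad u=\sum_k(1-\beta^k)f_k^1 .
\]
Then $\|f_k^1\|_k=0$, and so $\int u=0$. The function $\rho_k$ is $O(1/R)$, and it is supported where $|x|\asymp R$. Each orbit of $B$ meets this set a bounded number of times. Hence $\sigma(u)=1/g+O(1/R)$. Fix $R$ so large that $\sigma(u)\geq1/(2g)$.

Let $\Omega_0$ be a large open disc about $0$ containing all the supports met so far. For large $n$, let $Y=\Omega_0\setminus B^{-n}\overline{\Omega_0}$. Consider the functions $w_1=\sigma(u)\zeta$, where $\zeta\geq0$ is smooth, even, positive exactly on $Y$, and satisfies $\sigma(\zeta)=1$. These $\zeta$ form a convex set. Concentrating $\zeta$ on $\Omega_0\setminus B^{-g-1}\Omega_0$ makes $\int w_1$ comparable to the area of $\Omega_0$. Concentrating it on $B^{g+1-n}\Omega_0$ makes $\int w_1$ small. By \eqref{eqmass} we can therefore arrange that $\int w_1=\int h$.

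We next obtain positivity on $\partial\Omega_0$. The vectors $\alpha_{j_1},\alpha_{j_2}$ form a basis of $U_0$. So for each $x\in\partial\Omega_0$ there is $k\in\{j_1,j_2\}$ such that the line $x+\br\alpha_k$ contains a point $y\in Y$. Let $z$ be a narrow nonnegative bump at $x$ minus its translate to $y$, symmetrized to be even. Then $\|z\|_k=0$. The negative terms of $(1-\beta^k)z$ are supported near $\pm y$ and $\pm B^{-k}x$, which lie in $Y$. Adding small multiples of finitely many such functions gives
\[
w=w_1+\sum_k(1-\beta^k)z_k\geq0,\qquad\|z_k\|_k=0,
\]
with $w>0$ on $Y\cup\partial\Omega_0$. A disc $\Omega$ slightly larger than $\Omega_0$ has the required positivity properties, and $z_k$ is supported in $D_k$.

Let $\mathcal D=C_c^\infty(\Omega\setminus\{0\})$. Let $\mathcal E$ be the space of sums $\sum_k(1-\beta^k)v_k$ with $v_k\in\mathcal D$ and $\|v_k\|_k=0$. We claim that
\begin{equation}\label{eqclaim}
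(1-\beta^g)\phi\in\mathcal E\quad\text{for every even }\phi\in\mathcal D\text{ with }\textstyle\int\phi=0 .
\end{equation}
If $i,j\geq0$ are neighbors and $\partial$ is a derivative along $U_i\cap U_j$, then $(\beta^i-\beta^j)\partial v\in\mathcal E$ for all $v\in\mathcal D$. Let $k,k'$ be two of $j_1,j_2,j_3$. The directions of $U_0\cap U_k$, $U_k\cap U_{k'}$ and $U_0\cap U_{k'}$ are pairwise independent over $\br$, since any two of these lines span some $U_j$. So derivatives along them can be normalized to be $\partial_1$, $\partial_2$ and $\partial_1+\partial_2$. Then $(1-\beta^k)\partial_1v\in\mathcal E$, and also
\[
(1-\beta^k)\partial_2^2v=(1-\beta^{k'})(\partial_1+\partial_2)\partial_2v-(\beta^k-\beta^{k'})\partial_2(\partial_1+\partial_2)v-(1-\beta^k)\partial_1\partial_2v\in\mathcal E .
\]
On a connected open set, a test function of integral zero is the divergence of a test vector field. The function $\phi$ has vanishing moments of orders $0$ and $1$, so we can apply this twice and write $\phi=\partial_1v+\partial_2^2v'$ with $v,v'\in\mathcal D$. Thus $(1-\beta^{j_a})\phi\in\mathcal E$ for $a=1,2,3$. The hypotheses on $\phi$ are preserved by $\beta$, and $1-t^g$ lies in the ideal of $\bq[t]$ generated by the polynomials $1-t^{j_a}$. This proves \eqref{eqclaim}.

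Finally let $\tilde H_a\in C_c^\infty(\Omega_0\setminus\{0\})$ be an even mollification of $H_a$. The edges of $H_a$ are generic, so its integrals over lines parallel to $\alpha_{j_a}$ depend continuously on the line. Hence we can make $\|H_a-\tilde H_a\|_{j_a}<\varepsilon$. The function
\[
v=w_1-u+\sum_{a=1}^3(1-\beta^{j_a})\tilde H_a
\]
satisfies $\sigma(v)=0$ and $\int v=0$. Hence $v=(1-\beta^g)\phi$, where $\phi=\sum_{i\geq0}\beta^{gi}v$ belongs to $\mathcal D$, is even, and has integral zero. By \eqref{eqclaim}, $v=\sum_k(1-\beta^k)f^2_k$ with $f_k^2\in\mathcal D$ and $\|f^2_k\|_k=0$, and we may take $f_k^2$ even. Put $f_k=f_k^1+f_k^2+z_k$, adding $H_a-\tilde H_a$ when $k=j_a$.
\end{proof}

To \emph{insert a loop} is to take a polygon with generic sides, compactly contained in a region of color $j$, and give it a neighboring color $k$. The same is done on its $\mathcal G$-images. This creates no triple points, and it adds the indicator function of the polygon to $F_{kj}$. The next lemma uses rapid alternation of thin strips, an idea familiar from convex integration.

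\begin{lemma}\label{lemloops}
After inserting finitely many loops, there are $c>0$, a closed disc $\Omega'$ about $0$, and symmetric open polygonal sets $R_k\Subset\operatorname{int}W_0$ and $R_k'\Subset\operatorname{int}W_k$, for $k\in I$, such that:
\begin{enumerate}
\item[(a)] the sets $B^jR_k$ and $B^jR_k'$, for $j\in\bz$ and $k\in I$, have disjoint closures;
\item[(b)] $F_k$ vanishes outside the strip $\Omega'+\br\alpha_k$, and $\|F_k\|_k\leq c$;
\item[(c)] every line in this strip meets each of $R_k$ and $R_k'$ in length at least $2c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Omega'$ slightly larger than $\overline\Omega$, and $c>0$, so that $w$ and $\beta^{-k}w$ have integral at least $6|I|c$ on every line in $\Omega'+\br\alpha_k$. Apply Lemma \ref{lemlin} with $\varepsilon=c/2$. Put $d_{j,j+k}=-d_{j+k,j}=\beta^{-j}(f_k-F_k)$.

Cut half of $BS\setminus S$, a fundamental domain for $\mathcal G$, into small convex cells with generic sides. Only finitely many $d_{jk}$ are nonzero on this domain. We arrange that each cell has a single color and that the $d_{jk}$ are nearly constant on it. Fix a cell, of color $i$, and a point $x$ inside it. By \eqref{eqdiv},
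\[
\sum_kd_{jk}(x)=t_j-\delta_{ij},\qquad t_j=w(B^{-j}x)\geq0 .
\]
Antisymmetry gives $\sum_jt_j=1$.

The array $d(x)$ is supported on the graph whose edges are the pairs $\{j,j+k\}$ with $B^{-j}x\in D_k$. Let $j_*$ be the least integer with $x\in B^{j_*}\Omega$. This graph contains all edges between neighbors $\geq j_*$, and its other edges have lower end $j_*-1$. So it is connected, and it contains $i$.

To a walk in this graph associate the antisymmetric array in which each step from $j$ to $k$ contributes $+1$ at $(k,j)$. Choose walks from $i$ to each $j$ with $t_j>0$, and subtract their arrays from $d(x)$ with weights $t_j$. The remainder has zero row sums, so it is a real linear combination of arrays of closed walks based at $i$. These arrays form a group, so the combination can be taken to be convex. Concatenating walks, we find that $d(x)$ is a convex combination of arrays of walks starting at $i$, and that the walks ending at $j$ have total weight $t_j$.

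Divide the cell periodically into thin parallel strips of a generic direction. Each period has one strip for each walk, of width proportional to its weight. In each strip insert nested loops that follow the walk and lie very close to the boundary of the strip. Let the period tend to zero and the loops fill out the strips. Then the integrals of the change in $F_{jk}$ along lines parallel to $U_j\cap U_k$ converge, uniformly in the line, to those of $d_{jk}(x)$ times the indicator function of the cell. Only finitely many pairs of colors are involved. For small cells and thin strips we therefore have $\|F_k-f_k\|_k<c/2$ for the new $F_k$. It is supported in a small neighborhood of $D_k$. This gives (b).

Distribute the successive periods cyclically among $2|I|$ classes, two for each $k\in I$. Slightly shrink the innermost polygon of each strip. Let $R_k$ be the union of those $\mathcal G$-images of these polygons, from the first class for $k$, that have color $0$. Define $R_k'$ in the same way from the second class and the color $k$. Then (a) holds. The lengths in (c) are uniformly close to the line integrals of $w/(2|I|)$ and $\beta^{-k}w/(2|I|)$, which are at least $3c$.
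\end{proof}

\subsection{Smoothing the junctions}
For a unit vector $n\in\br^3$, the matrix
\[
O(n)=\begin{pmatrix}0&-n_1&-n_2&-n_3\\ n_1&0&-n_3&n_2\\ n_2&n_3&0&-n_1\\ n_3&-n_2&n_1&0\end{pmatrix}
\]
represents multiplication by a pure unit quaternion, and is orthogonal. Index its rows and columns by $0,\dots,3$. Choose $r$ so small that the discs of radius $2r$ about the $p_i$ and $p_i'$ are disjoint, contain no edges except the three rays, and miss the sets in Lemma \ref{lemloops}(a). Let $v_m$ be the indicator function of sector $m$ convolved with a nonnegative bump of width much smaller than $r$. Put $n(z)=v(z)/|v(z)|$ and
\[
P^\circ_{j_a}(p_i+z,\,p_{i'}+z)=O(n(z))_{ia}\,O(n(z))_{i'a}\qquad(|z|<r).
\]
These are four smooth projections whose sum is the identity on the four discs. Since $O_{aa}=0$, the projection $P^\circ_{j_a}$ couples only points whose difference lies in $U_{j_a}$. When $n(z)$ is the $m$th basis vector, $p_i+z$ has color $j_{i\oplus m}$, as in the pattern. Use the same matrices at the points $p_i'-z$, and transport by $\mathcal G$. Everywhere else let $P_j^\circ$ be multiplication by $\one_{W_j}$.

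For $r/2<|z|<r$, the kernels differ from the pattern only in thin bands along the rays, where one component of $n$ vanishes. There the four points split into two pairs of \emph{partners}. The partners $p_l+z$ and $p_m+z$ carry only the colors $j_a$ and $j_b$, each with rank one, where $\{a,b,l,m\}=\{0,1,2,3\}$.

\subsection{Smoothing the edges}
Let $\Sigma_{jk}$ consist of the part of $c_{jk}$ outside the open junction discs, together with the short arcs in which its bands meet the boundary circles. These compact sets are disjoint for different pairs $\{j,k\}$, and away from them the kernels are smooth.

For $k\in I$, let $E_k$ be the union of $R_k$, $R_k'$ and a thin open neighborhood of $\Sigma_{0k}$ of constant width. Let $E_k^+$ be a slightly larger neighborhood of $\overline{E_k}$ of the same kind. We take these sets so thin that the $B^jE_k^+$ are disjoint. Each of $E_k$ and $E_k^+$ is symmetric and contains the partners of its points. On $E_k^+$ we have $P_0^\circ+P_k^\circ=\Id$.

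\begin{lemma}\label{lemtwo}
There is a projection $Q$ on $L^2(E_k^+)$ with a smooth kernel, which agrees with $P_0^\circ$ outside a compact subset of $E_k^+$. It couples only points whose difference lies in a cyclic subgroup of $\bq\alpha_k$, and $Q(-x,-x')=\overline{Q(x,x')}$.
\end{lemma}

\begin{proof}
Write $E=E_k$. Choose a short vector $\alpha\in\bq\alpha_k$ such that $\bz\alpha$ contains all differences of partners with the colors $0,k$. We view the points $y$ of the cylinder $\br^2/\bz\alpha$ as cosets. Sums of polygonal step functions over $y$ differ from $|\alpha|^{-1}$ times the corresponding line integrals by a bounded amount. By Lemma \ref{lemloops}, for short $\alpha$ and $T=3c/(2|\alpha|)$ we have
\begin{equation}\label{eqroom}
\Big|\sum_{x\in y}F_k(x)\Big|\leq T\leq\min\big(\#(y\cap R_k),\#(y\cap R_k')\big)
\end{equation}
for $y$ in the strip $\Omega'+\br\alpha_k$. Outside the strip the sum is zero.

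For each $y$, and almost every sufficiently small $t\in\br^2$, put
\[
\nu(y)=\sum_{x\in y\cap E}P_0^\circ(x+t,x+t)-\sum_{x\in y}F_k(x+t).
\]
This integer does not depend on $t$. Indeed, the first sum equals $\sum_{x\in y\cap E}\one_{W_0}(x+t)$, because a pair of partners contributes $1$ to each. So it jumps across $c_{0k}\cap E$, while the second sum jumps across $c_{0k}-e_{0k}$. The pieces of $c_{0k}$ outside $E$ are segments in the junction discs, and they cancel in pairs modulo $\bz\alpha$. So do the segments of $e_{0k}$, by the observation after \eqref{eqconn}.

By \eqref{eqroom}, $0\leq\nu(y)\leq\#(y\cap E)$. Moreover, if $y'$ is close to $y$, then $\nu(y')-\nu(y)$ is the rank of $P_0^\circ$ on those points of $y'\cap E$ that are close to $y\cap\partial E$.

We construct projections $q(y)$ of rank $\nu(y)$ on $\ell^2(y\cap E)$ whose extension by $P_0^\circ$ to $E_k^+$ has a continuous kernel. Triangulate the cylinder so that the image of $\partial E$ is a subcomplex. Over an open simplex $\tau$, the set $E$ consists of a fixed number $N$ of sheets, and $\nu$ is constant. Follow these sheets to the boundary of $\tau$. Some of them stay in $E$, where $q$ is defined by induction on the dimension of $\tau$. The others reach $\partial E$, where we use $P_0^\circ$. By the preceding paragraph, this gives a continuous map from $\partial\tau$ to the Grassmannian of $\nu$-dimensional subspaces of $\mathbb C^N$. That Grassmannian is nonempty, connected and simply connected. So the map extends over $\tau$.

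We may take the triangulation invariant under $y\mapsto-y$, with the two fixed points as the only invariant simplices. At these points choose a subspace spanned by vectors satisfying $v(-x)=\overline{v(x)}$. Extend over the other simplices in conjugate pairs. Then $q(-x,-x')=\overline{q(x,x')}$.

Let $q_\varepsilon(x,x')$ be an even mollification of $q(x+t,x'+t)$ in $t$. Let $\theta\in C_c^\infty(E_k^+)$ be real, even, and equal to $1$ near $\overline E$. The kernel $q+\theta(x)\theta(x')(q_\varepsilon-q)$ is smooth and self-adjoint. It is uniformly close to $q$ in norm on each coset, since the sets $y\cap E_k^+$ have bounded size. Let $Q$ be its spectral projection for $(1/2,\infty)$.
\end{proof}

Put $P_0=Q$ and $P_k=\Id-Q$ on $E_k^+$ for each $k\in I$, transport by $B$, and keep $P_j^\circ$ elsewhere. This is a smooth resolution with $P_0(-x,-y)=\overline{P_0(x,y)}$. The map $x\mapsto-x$ has degree one on the two-dimensional torus, and it pulls $\mathcal V_q$ back to the conjugate bundle. Hence $c_1(\mathcal V_q)=0$, and Lemma \ref{lembundle} gives a Meyer wavelet. \qed

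\section{Proof of Theorem \ref{th1}: necessity}

Clearly (ii) implies (i). To prove that (i) implies (iii), let $\Psi$ be a Schwartz wavelet with $L$ elements. In the frequency domain, the projection onto the wavelets of scale $j$ has the kernel
\[
P_j(x,y)=\one_{B^j\bz^2}(x-y)\sum_{\psi\in\Psi}\hat\psi(B^{-j}x)\overline{\hat\psi(B^{-j}y)} .
\]
Put $w(x)=P_0(x,x)$, so that $\int w=L$.

\begin{lemma}\label{lemker}
The kernel identities $P_jP_k=\delta_{jk}P_j$ and $\sum_jP_j=\Id$ hold at all $x,y\neq0$. Each $\hat\psi$ vanishes to infinite order at $0$.
\end{lemma}

\begin{proof}
Consider an operator $f\mapsto\sum_\gamma m_\gamma f(\cdot+\gamma)$ with $\sum\|m_\gamma\|_\infty<\infty$. Averaging its conjugates by modulations shows that each $\|m_\gamma\|_\infty$ is at most the operator norm. This gives the first identity, and also $\sum_jw(B^jx)\leq1$. Hence $w(0)=0$ and $w(x)=O(|x|^2)$. Together with the rapid decay of $\hat\psi$, this makes the coefficients of $\sum_jP_j$ absolutely and uniformly summable when $x,y$ stay in a compact subset of $\br^2\setminus\{0\}$. The second identity follows; compare \cite{CCMW02}.

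Let $Q_m=\sum_{j\leq-m}P_j$. From $(P_0Q_m)(x,x)=0$ we get
\[
w(x)Q_m(x,x)\leq\sum_{\gamma\in\bz^2\setminus\{0\}}|P_0(x,x+\gamma)|\,Q_m(x+\gamma,x+\gamma)^{1/2}.
\]
For small $x$, the right side is $O(R^{-m})$ for every $R$. Also $1-Q_m(x,x)\leq C\|B\|^{2m}|x|^2$. Taking the largest $m$ for which this bound is at most $1/2$ gives $w(x)=O(|x|^n)$ for every $n$.
\end{proof}

Say that $j$ is a \emph{color at} $x$ if $P_j(x,x)>0$. If $P_j(x,y)\neq0$, then $j$ is a color at both points. The identity $(P_jP_k)(x,z)=0$ has the following consequence.
\begin{itemize}
\item[$(*)$] If $P_k(x,z)\neq0$ and $j\neq k$ is a color at $x$, then there is $y\neq x$ with $y-x\in U_j\cap U_k$ and $P_k(y,z)\neq0$.
\end{itemize}
Taking $z=x$, we see that all colors at $x$ are congruent modulo $\gcd J$. Their class is locally constant on the connected set $\br^2\setminus\{0\}$, and it increases by one under $B$. So $\gcd J=1$.

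Assume now that no power of $M$ is rational, so that the planes $U_j$ are distinct. Assume also that every tetrahedron has index zero. We shall prove that $L=0$, a contradiction.

\subsection{Clusters}
Call distinct points $x,y$ \emph{linked} if $P_j(x,y)\neq0$ for some $j$. There are then at least two such $j$, because $\sum_jP_j(x,y)=0$. A \emph{cluster} is a connected component of this graph.

Call $x\ne0$ a \emph{corner} if the planes $U_j$ of the colors at $x$ have intersection $\{0\}$. These planes meet pairwise in lines, with no line common to all. So they lie in one three-dimensional rational space $N(x)$, which is the sum of any two of them.

Let $\omega_j\in\bigwedge^2_\bq U_j$ be determined by $u\wedge v=\Delta^{-j}\det(u,v)\,\omega_j$ for $u,v\in U_j$. If $\dim N=3$, we view the $\omega_j$ with $U_j\subset N$ as points of the projective plane of $\bigwedge^2N$. Three of these points are collinear exactly when their planes share a line. Let $X_N$ be the set of $\omega_j$ such that $j$ is a color at some corner $x$ with $N(x)=N$.

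\begin{lemma}\label{lemcluster}
Every cluster either lies on a line, or consists of corners with the same space $N$ and lies in a coset of $N$. Every point of $X_N$ lies on at least three lines joining it to other points of $X_N$.
\end{lemma}

\begin{proof}
Suppose that $z$ is not a corner and is linked to $x$, say $P_k(x,z)\ne0$. All links at $z$ are parallel to the common line $\ell$ of its planes. If $x$ were a corner, there would be a color $j$ at $x$ with $\ell\not\subset U_j$. The point $y$ given by $(*)$ would lie on $z+\ell=x+\ell$ and satisfy $0\neq y-x\in U_j$, which is impossible. So corners are linked only to corners. Linked corners share two colors, and hence have the same $N$. Linked points that are not corners have the same $\ell$. This proves the first assertion.

Let $k$ be a color at a corner $x$. There are other colors $j,j'$ at $x$ with $U_j\cap U_k\neq U_{j'}\cap U_k$. By $(*)$, there is $z\neq x$ with $z-x\in U_{j'}\cap U_k$ and $P_k(x,z)\neq0$. By $(*)$ again, there is $y\neq x$ with $y-x\in U_j\cap U_k$ and $P_k(y,z)\neq0$. The link between $y$ and $z$ has a second color, whose plane meets $U_k$ in a third line $\bq(y-z)$.
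\end{proof}

\begin{lemma}\label{lemphi}
Let $\dim N=3$, and let $X$ be a nonempty set of points $\omega_j$ with $U_j\subset N$. Suppose that each point of $X$ lies on at least three lines joining it to other points of $X$, and that every tetrahedron has index zero. Then there is a unique linear functional $\phi$ on $\bigwedge^2N$ equal to $1$ on $X$.
\end{lemma}

\begin{proof}
A \emph{quadrangle} is a set of four points with no three collinear. The corresponding planes are parallel to the faces of a tetrahedron. The oriented face bivectors add up to zero, that is,
\begin{equation}\label{eqrel}
\sum_a(-1)^a\Delta^{-j_a}A_a\,\omega_{j_a}=0 .
\end{equation}
So the coefficients in the linear relation of any quadrangle have sum zero.

The set $X$ contains a quadrangle. To see this, take a point $p$, and three points on distinct lines through $p$. If these three are not collinear, we are done. If they lie on a line, the hypothesis applied to one of them gives a point $p'\neq p$ off that line. Then $p$, $p'$ and two of the three form a quadrangle.

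Fix a quadrangle in $X$, and represent it by vectors $b,c,d,e$ with $b+c+d+e=0$. There is a unique $\phi$ equal to $1$ on its four $\omega_j$. Put $\epsilon(t\omega_j)=t(\phi(\omega_j)-1)$. Then $\epsilon$ sums to zero over the terms of the relation of any quadrangle. Any further point of $X$, other than the three diagonal points $b+c$, $b+d$, $b+e$, forms a quadrangle with three of $b,c,d,e$. So $\epsilon$ vanishes there.

Suppose that the diagonal point $a=b+c$ belongs to $X$. There is $m\in X$ off the lines $bc$ and $de$. If $m$ is not a diagonal point, then one of $\{a,m,b,d\}$ and $\{a,m,b,e\}$ is a quadrangle, and so $\epsilon(a)=0$. Otherwise we may take $m=b+d$. The quadrangle relations $a+m-b+e=0$ and $a-m-c+d=0$ give $\epsilon(a)\pm\epsilon(m)=0$. Again $\epsilon(a)=0$.
\end{proof}

Let $\phi_N$ be this functional for $X_N$, and let $\mathcal O_N$ be the set of corners with space $N$. By uniqueness,
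\begin{equation}\label{eqequiv}
\phi_{BN}(Bu\wedge Bv)=\sgn(\det B)\,\phi_N(u\wedge v).
\end{equation}

We need two finiteness facts. First, if corners exist, then $\sum_jU_j$ is finite dimensional. Indeed, after a shift there are $0<a<b$ with $U_0\subset U_a+U_b$ and $U_b\subset U_0+U_a$, so $U_0+\dots+U_b$ is invariant under $B^{\pm1}$.

Second, only finitely many distinct spaces $B^jN$ contain $U_0$. By the Skolem--Mahler--Lech theorem \cite{Le53}, the zero set of a linear recurrence in characteristic zero is the union of a finite set and finitely many arithmetic progressions. So $\{j\mid U_j\subset N\}$ is finite or contains a progression $j,j+n,j+2n$. In the latter case $B^nN=N$, and the orbit of $N$ is finite.

\subsection{Counting the generators}
We express $L$ through currents between frequencies. This follows the descent scheme used for higher Thouless pumps \cite{KS20}, with Kato's generator of parallel transport \cite{Ka50}. For $\mu=1,2$, let $\partial_\mu$ differentiate a kernel under simultaneous translation of both arguments in the $\mu$th coordinate direction. Put
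\[
K_\mu=\sum_k(\partial_\mu P_k)P_k,\qquad \Theta_k=-P_k[\partial_1P_k,\partial_2P_k]=P_k\Theta_kP_k .
\]
Differentiating $P_jP_k=\delta_{jk}P_j$ gives $K_\mu P_j=(\partial_\mu P_j)P_j$ and $P_jK_\mu=-P_j\partial_\mu P_j$. Therefore
\begin{equation}\label{eqkato}
\partial_\mu P_j=[K_\mu,P_j],\qquad\partial_1K_2-\partial_2K_1=[K_1,K_2]+\sum_k\Theta_k .
\end{equation}

All the sums and integrals below converge absolutely, for the following reason. By Lemma \ref{lemker}, each kernel of color $k$ that we use is bounded by $C^{1+|k|}b(B^{-k}x)b(B^{-k}y)$ and is supported on $x-y\in B^k\bz^2$, where $b(x)=O(\min(|x|,|x|^{-1})^n)$ for all $n$. Each factor of color $k$ will share a point with a factor of color $0$, and $\sup_xb(x)b(B^{-k}x)$ decays faster than any exponential in $|k|$. For fixed $N$, the weights involving $\phi_N$ are harmless, because any norm on $\sum_jU_j$ satisfies $\|\gamma\|\leq C^{1+|k|}|B^{-k}\gamma|$ on $U_k$.

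Define the antisymmetric functions
\[
C_\mu(x,y)=K_\mu(x,y)P_0(y,x)-P_0(x,y)K_\mu(y,x),\qquad G=\partial_1C_2-\partial_2C_1 .
\]
They are supported on $y-x\in\bz^2$. By \eqref{eqkato}, $\sum_yC_\mu(x,y)=\partial_\mu w(x)$, and so $\sum_yG(x,y)=0$. Start from $2L=-\int x\cdot\nabla w$. Antisymmetry, followed by an integration by parts, gives
\begin{equation}\label{eqL}
4L=\int\sum_y\sum_\mu(y_\mu-x_\mu)C_\mu(x,y)\,dx=-\int\sum_yG(x,y)\det(x,y)\,dx .
\end{equation}

The derivatives of a smooth function vanish almost everywhere on its zero set. So after discarding a null set invariant under $\sum_jU_j$, all our kernels are block diagonal with respect to the clusters. We write the last integral in \eqref{eqL} as an integral over $\br^2/\bz^2$, and split each coset into its intersections $E$ with the clusters. Since $G$ has zero row and column sums, the contribution of $E$ is
\begin{equation}\label{eqE}
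\sum_{x,y\in E}G(x,y)\det(x-o,y-o)
\end{equation}
for any $o\in E$. This is zero if the cluster lies on a line, or if the color $0$ does not occur in it.

Consider a remaining cluster, with space $N$. For $x,y$ in this cluster put $[x,y]=\phi_N((x-o)\wedge(y-o))$. On $E$ this equals $\det(x-o,y-o)$, because $\phi_N(\omega_0)=1$. For kernels on the cluster define
\begin{align*}
\la R,S\ra&=\sum_{x,y}R(x,y)S(y,x)\,[x,y]=-\la S,R\ra,\\
\la R,S,T\ra&=\sum_{x,y,z}R(x,y)S(y,z)T(z,x)\,\phi_N((y-x)\wedge(z-x)).
\end{align*}
The last weight is $[x,y]+[y,z]+[z,x]$, so
\[
\la R,S,T\ra=\la R,ST\ra+\la S,TR\ra+\la T,RS\ra .
\]
Let $P$ and $\partial_\mu P$ be the blocks of $P_0$ and $\partial_\mu P_0$ on $E$. They satisfy $\partial_\mu P=[K_\mu,P]$. By \eqref{eqkato} and the last identity, half of \eqref{eqE} equals
\begin{multline*}
\la\partial_1K_2-\partial_2K_1,P\ra+\la K_2,\partial_1P\ra-\la K_1,\partial_2P\ra\\
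=\sum_k\la\Theta_k,P\ra-\la P,K_1,K_2\ra+\la P,K_2,K_1\ra .
\end{multline*}

Each term $\la\Theta_k,P\ra$ vanishes. For $k\neq0$, the array $\Theta_k(x,y)P(y,x)$ is supported on $y-x\in U_0\cap U_k$. It has zero row and column sums, since $\Theta_kP=P\Theta_k=0$. On each coset of $U_0\cap U_k$, the weight $[x,y]$ has the form $u(y)-u(x)$, so the sum is zero. For $k=0$, let $\Theta$ be the block of $\Theta_0$ on $E$. Since $\la\Theta,\Id\ra=0$, we have $\la\Theta_0,P\ra=\la\Theta,P_0\ra=-\sum_{k\neq0}\la\Theta,P_k\ra$. This vanishes for the same reason.

Thus \eqref{eqL} becomes $2L=\sum_N\int\rho_{0,N}$, where
\begin{multline*}
\rho_{j,N}(x)=\one_{\mathcal O_N}(x)\sum_{y,z}P_j(x,y)\big(K_1(y,z)K_2(z,x)-K_2(y,z)K_1(z,x)\big)\\
\times\phi_N((y-x)\wedge(z-x)).
\end{multline*}
The series over $N$ converges absolutely, since its terms come from disjoint parts of the integral \eqref{eqL}. By \eqref{eqequiv} and the chain rule, $\rho_{j+1,BN}(Bx)=\Delta^{-1}\rho_{j,N}(x)$.

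Let $\mathcal N$ be one $B$-orbit of spaces $N$. Only finitely many of its members contain $U_0$. So, with $\mathcal F$ a fundamental domain for $B$, we may rearrange absolutely convergent sums to get
\[
\sum_{N\in\mathcal N}\int_{\br^2}\rho_{0,N}=\int_{\mathcal F}\sum_{N\in\mathcal N}\sum_j\rho_{j,N}.
\]
But $\sum_jP_j(x,y)=\delta_{xy}$, and the weight $\phi_N((y-x)\wedge(z-x))$ vanishes when $y=x$. So $\sum_j\rho_{j,N}=0$, and hence $L=0$. This contradiction proves Theorem \ref{th1}. \qed

\medskip
We end with three consequences.

\begin{corollary}
If an expansive $2\times2$ matrix admits a Schwartz wavelet, then its determinant is an algebraic number.
\end{corollary}

\begin{proof}
This is clear if some power of $M$ is rational. Otherwise apply the map $u\wedge v\mapsto\det(u,v)$ to \eqref{eqrel}. This gives a nontrivial rational relation among four distinct powers of $\Delta$.
\end{proof}

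\begin{corollary}\label{cor3}
Let $d=2$. Suppose that no power of $M$ is rational, that $N=\sum_jU_j$ has dimension $3$, and that $\bigcap_jU_j=\{0\}$. Then $M$ admits a Schwartz wavelet if and only if no two of the three eigenvalues of $B|_N$ have product $\sgn(\det M)$.
\end{corollary}

\begin{proof}
Any two planes in $N$ meet, so $\gcd J=1$. The map $C=\sgn(\det M)\bigwedge^2(B|_N)$ sends $\omega_j$ to $\omega_{j+1}$. These points are distinct and are not collinear. So one of them, and therefore each of them, lies on at least three connecting lines. By Lemma \ref{lemphi} and \eqref{eqrel}, all indices vanish if and only if some functional equals $1$ on every $\omega_j$. Since the $\omega_j$ span $\bigwedge^2N$, this happens if and only if $1$ is an eigenvalue of $C$.
\end{proof}

In Example \ref{ex}(b) and (c), $B$ sends the first basis vector to the second. So $N\cong\bq[t]/(p)$, where $p$ is the monic rational cubic with roots $\lambda_1,\lambda_2$, and $U_j$ corresponds to the span of $t^j$ and $t^{j+1}$. Hence $1\in J$ and $\bigcap_jU_j=\{0\}$. In (b), the product of two roots of $p$ is irrational, so either Corollary \ref{cor3} or Theorem \ref{th2} applies. In (c), the only rational product is the norm of $\lambda_2$, which is $-1$ in the first case and $1$ in the second.

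\begin{corollary}
Let $\Psi$ be a Meyer wavelet for a $d\times d$ matrix $M$ that is not rational. Then $V_0=\overline{\operatorname{span}}\{D^jT_k\psi\mid j<0,\ k\in\bz^d,\ \psi\in\Psi\}$ is not invariant under integer translations. In particular, for every $d\geq2$ there are Schwartz wavelets that come from no multiresolution analysis.
\end{corollary}

\begin{proof}
This agrees with the converse theorem of \cite{Bo25}; we give a direct argument. The projection $Q=\sum_{j\leq0}P_j=\Id-\sum_{j>0}P_j$ has finitely many nonzero coefficients $Q(x,x+\gamma)$, all smooth and compactly supported. If $V_0$ were invariant, then $DV_0$ would be invariant under both $\bz^d$ and $M^{-1}\bz^d$. So $Q$ would couple only points differing by an element of $\bz^d\cap B\bz^d$, a group of rank less than $d$. The trace of $Q$ on a coset of this group is an integer. It depends continuously on the coset and vanishes for distant cosets. Hence $Q=0$, which is absurd.
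\end{proof}

\begin{remark}
We have not tried to control the number of generators, which our construction makes large. For $d\geq3$, Theorem \ref{th2} gives only a sufficient condition. A full classification there would need higher dimensional analogues of the matrix $O(n)$ and of Lemma \ref{lemcluster}.
\end{remark}

\end{document}
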